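# Invisible singularities in low dimensions: sharp bounds for the Fernández de Bobadilla–Kollár conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández de Bobadilla and Kollár conjectured that a homotopy or $\mathbb Z$-homology fiber bundle with smooth total space is a smooth morphism. The smallest known counterexample to the homotopy version has dimension 5. We show that the minimal dimension is exactly 3, and exactly 4 for projective varieties fibered over a curve. We also classify the singularities of projective $\mathbb Z$-homology fiber bundles from a smooth threefold to a curve. In particular, the conjecture holds for one-parameter projective families of surfaces of general type.

## 1. Introduction

A proper morphism $f:X\to Y$ is a *homotopy fiber bundle* if $Y$ has an open cover $\{U_i\}$ such that $f^{-1}(y)\hookrightarrow f^{-1}(U_i)$ is a homotopy equivalence for all $y\in U_i$. It is a *$\mathbb Z$-homology fiber bundle* if these inclusions are isomorphisms on integral homology. Conjecture 3 of [FK] predicts that either condition makes $f$ smooth when $X$ is smooth.

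### Previously known results

- Fernández de Bobadilla and Kollár [FK] proved the conjecture in relative dimension 1, and for one-parameter families of surfaces with normal special fiber.
- Corrêa and Kollár [CK] disproved the homology version in relative dimension at least 2. Their smallest example is a family of bielliptic surfaces, and none of their examples is a homotopy fiber bundle. They ask for examples whose fibers have ample canonical class.
- Schreieder and Wang [SW], and Corrêa, Kollár, Schreieder and Wang [CKSW], disproved the homotopy version. The examples of [CKSW] are projective varieties fibered over $\mathbb P^1$ with simply connected fibers, and the smallest has dimension 5. They deduce from work of Hao and Schreieder [HS] that there are no such examples in dimension at most 3, and they leave dimension 4 open.

### New results

A *fibration* will mean a projective morphism $f:X\to C$ with connected fibers, from a smooth quasi-projective complex variety onto a smooth curve.

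**Theorem A.** *Let $p,q\ge2$ be coprime. There is a fibration $f:X\to\mathbb A^1\setminus\{\pm1\}$ with $\dim X=3$ that is a homotopy fiber bundle, but is neither smooth nor a topological fiber bundle. For $t\ne0$, the fiber $X_t$ is a Dolgachev surface with multiple fibers of multiplicities $p$ and $q$. The fiber $X_0$ is a non-normal rational surface. All fibers, including $X_0$, are homeomorphic to $\mathbb{CP}^2\#9\overline{\mathbb{CP}}{}^2$.*

Products with projective spaces give counterexamples in every relative dimension at least 2. This is optimal by [FK].

A connected component $Z$ of the critical locus of $f$ has *type $(p,q)$* if it has a neighborhood of the form $\mathcal E/(\mu_p\times\mu_q)$, where:

- $\mathcal E\to(\mathbb C^2_{x,y},0)$ is a smooth proper family of genus one curves;
- $\mu_p\times\mu_q$ acts freely on $\mathcal E$, lifting its diagonal action on $\mathbb C^2$;
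- $f=x^p+y^q$.

In particular, $Z$ is then a smooth elliptic curve.

**Theorem B.** *Let $f:X\to C$ be a fibration with $\dim X=3$ that is a $\mathbb Z$-homology fiber bundle and is not smooth.*

1. *$X$ is obtained from a fibration $X'\to C$ with relatively nef canonical class by successively blowing up curves that are étale over $C$. There is a factorization $X'\to B\to C$, where $B\to C$ is a smooth family of curves and $X'\to B$ is a flat genus one fibration. The smooth fibers of $X'\to C$ are bielliptic or have Kodaira dimension 1.*
2. *Every connected component of the critical locus has type $(p,q)$ for some coprime $p,q\ge2$.*
3. *$f$ is a homotopy fiber bundle if and only if its smooth fibers are simply connected. In that case the general fiber of $X'\to C$ is an elliptic surface over $\mathbb P^1$ with exactly two multiple fibers, of multiplicities $p$ and $q$.*

Thus both versions of the conjecture hold for fibrations whose general fiber is birational to a ruled, K3, Enriques or abelian surface, or to a surface of general type. In particular, the canonically polarized examples asked for in [CK] do not exist among fibrations of relative dimension 2.

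**Theorem C.**

1. *If $X$ is a smooth projective threefold, every fibration $X\to C$ that is a homotopy fiber bundle is smooth.*
2. *There is a smooth projective fourfold $X$ with a fibration $X\to C$ that is a homotopy fiber bundle and is not smooth.*

In (1) the genus of $C$ is arbitrary. In (2) it is at least 2, and the fibers are not simply connected. We do not settle the narrower question of [CKSW] about fourfolds over $\mathbb P^1$.

The mechanism that hides the vanishing cycles (Lemma 2.1) is due to Corrêa and Kollár. Theorem B shows that it is the only mechanism for fibrations of relative dimension 2. Section 8 also uses the Kodaira–Parshin covering construction; see [Kod].

## 2. Notation and the local model

Fix $0\in C$ and a small disc $\Delta$ around it. Then $X_\Delta=f^{-1}(\Delta)$ deformation retracts to $X_0$. We write $X_t$ for a nearby fiber, $\Sigma\subset X_0$ for the critical locus, and $e$ for the topological Euler characteristic.

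Let $\phi$ be the complex of integral vanishing cycles. It is supported on $\Sigma$, its stalks compute the reduced cohomology of the Milnor fibers, and
$$H^{i+1}(X_\Delta,X_t;\mathbb Z)=\mathbb H^i(\Sigma,\phi).$$
So $f$ is a $\mathbb Z$-homology fiber bundle over $\Delta$ exactly when $\phi$ is acyclic on each connected component of $\Sigma$.

**Lemma 2.1** (cf. [CK, Lemma 9]). *Let a finite group $G$ act linearly on $(\mathbb C^n,0)$, and compatibly and freely on a smooth proper family $\mathcal E\to(\mathbb C^n,0)$ of genus one curves. Let $h$ be an invariant function with an isolated critical point at $0$, and let $V$ be the reduced integral cohomology of its Milnor fiber. If the vanishing cycles of $h$ on $\mathcal E/G$ are acyclic, then the coinvariants $V_G$ vanish. The converse holds if $G$ is cyclic.*

*Proof.* Up to shift, $\phi$ is the local system on the torus $Z=\mathcal E_0/G$ with fiber $V$ and monodromy given by $\pi_1(Z)\twoheadrightarrow G$. We have $H^2(Z,V)=V_G$, which gives the first claim.

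Suppose $G=\langle\gamma\rangle$ and $V_G=0$. Then $\gamma-1$ is surjective on $V$, hence bijective. It acts as zero on $H^*(Z,V)$ because $\pi_1(Z)$ is abelian. Hence $H^*(Z,V)=0$. ∎

Put $A_m=\mathbb Z[T]/(1+T+\dots+T^{m-1})$. This is the vanishing cohomology of $x^m$, and its $\mu_m$-coinvariants are $\mathbb Z/m$. By Thom–Sebastiani, $x^p+y^q$ has $V=A_p\otimes A_q$. For $G=\mu_p\times\mu_q$ with $p,q$ coprime, we get
$$V_G=\mathbb Z/p\otimes\mathbb Z/q=0.\tag{2.1}$$
The coinvariants also vanish for $x^p+y^q+z^k$, with $G$ acting trivially on $z$.

## 3. Proof of Theorem A

Let $C=\mathbb A^1\setminus\{\pm1\}$, and let $R\subset\mathbb P^1_x\times\mathbb P^1_y\times C$ be the closure of
$$x^p+y^q=t\,(1+x^py^q).$$
With $u=x^p$ and $v=y^q$, the equation becomes $v=(t-u)/(1-tu)$. So $R$ is a $\mu_p\times\mu_q$-cover of $\mathbb P^1_u\times C$. It is branched with index $p$ along $u=0,\infty$, and with index $q$ along $u=t,1/t$.

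These four sections are disjoint except at $t=0$, where they cross transversally in two pairs. Hence $R$ is smooth, and the only critical points of $R\to C$ are $(0,0)$ and $(\infty,\infty)$ in $R_0$. At each of them, rescaling the local coordinates by invariant units gives $t=x^p+y^q$.

The involution $\iota(x,y)=(1/x,1/y)$ preserves $R$ and exchanges the two critical points. Let $G=(\mu_p\times\mu_q)\rtimes\langle\iota\rangle$ act on an elliptic curve $F$, with the cyclic group $\mu_p\times\mu_q$ acting faithfully by translations and $\iota$ acting by $-1$.

Points of $R\times F$ with nontrivial stabilizer lie over $u=\pm1$, away from the branch sections. Near their images, $(R\times F)/G\to C$ is the product of $\mathbb C^2/\pm1$ with a disc. Blowing up the singular locus therefore gives a fibration $f:X\to C$. Its critical locus is a single curve of type $(p,q)$.

By Lemma 2.1 and (2.1), $f$ is a $\mathbb Z$-homology fiber bundle. Since $\phi\neq0$, it is not a topological fiber bundle.

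For $t\ne0$, the elliptic surface $X_t\to R_t/G\cong\mathbb P^1$ has singular fibers $I_0^*,I_0^*,{}_pI_0,{}_qI_0$. It is a Dolgachev surface.

The normalization $\mathbb P^1\to R_0$ is bijective. Hence the normalization $S\to X_0$ is a homeomorphism, and $S$ is a smooth elliptic surface over $\mathbb P^1$ with singular fibers $I_0^*,I_0^*,{}_{pq}I_0$.

An elliptic surface that is relatively minimal and has $e>0$ has the same fundamental group as its base orbifold [FM, Ch. II, Thm. 2.3]. So $X_t$ and $X_0$ are simply connected. By Whitehead's theorem, $f$ is a homotopy fiber bundle.

Finally, $K_S$ is numerically $-1/(pq)$ times a fiber. Thus $S$ is a rational surface with $e(S)=12$, and is diffeomorphic to $\mathbb{CP}^2\#9\overline{\mathbb{CP}}{}^2$. The homotopy equivalent smooth manifold $X_t$ is homeomorphic to $S$ by Freedman's theorem [Fr]. ∎

## 4. The topology of a singular fiber

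In Sections 4–6, $f:X\to C$ is a fibration with $\dim X=3$ that is a $\mathbb Z$-homology fiber bundle, and $X_0$ is a singular fiber. We identify the homology and cohomology of $X_0$, $X_\Delta$ and $X_t$.

**Lemma 4.1.** *The fiber $X_0$ is irreducible and reduced. Every connected component $Z$ of $\Sigma$ is a curve with $e(Z)=0$. If $h^1(\mathcal O_Z)\le1$, then $Z$ is a smooth elliptic curve.*

*Proof.* The generator $[X_t]$ of $H_4(X_t,\mathbb Z)$ maps to the cycle of $X_0$, which must therefore generate $H_4(X_0,\mathbb Z)$. This gives the first claim.

By A'Campo [AC], the local monodromy at any critical point has Lefschetz number $0$. So its alternating trace on each stalk of $\phi|_\Sigma$ is $-1$. Summing over a stratification, its alternating trace on $\mathbb H^*(Z,\phi)=0$ equals $-e(Z)$. Thus $e(Z)=0$, and $Z$ is not a point.

Let $\gamma$ be the sum of the geometric genera of the components of $Z$. Write $b_1(Z)=2\gamma+\ell$, where $\ell\geq 0$. Then $h^1(\mathcal O_Z)\ge\gamma+\ell$, while $e(Z)=0$ gives $2\gamma+\ell=1+b_2(Z)\ge2$.

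If $h^1(\mathcal O_Z)\le1$, it follows that $\gamma=1$, $\ell=0$ and $b_2(Z)=1$. So $Z$ is irreducible, with geometric and arithmetic genus $1$. ∎

Let $\pi:S\to X_0$ be the minimal resolution of the normalization. Put
$$L=\pi^*K_X,\qquad D=L-K_S,$$
and let $H$ be the pullback of an ample divisor on $X_0$. The image of $D$ on the normalization is the conductor. It is nonzero by Lemma 4.1, so $D\cdot H>0$.

Since $\pi_*[S]=[X_t]$, the map $\pi^*$ embeds the unimodular lattice $\Lambda=H^2(X_t,\mathbb Z)/\mathrm{tors}$ isometrically. Hence there is an orthogonal decomposition
$$H^2(S,\mathbb Z)/\mathrm{tors}=\Lambda\oplus N$$
with $N$ unimodular. Let $r$ be the rank of $N$. The class $L\in\Lambda$ corresponds to $K_{X_t}$.

Recall that $\xi\in N$ is *characteristic* if $\xi\cdot v\equiv v^2\pmod 2$ for all $v\in N$.

**Lemma 4.2.**

1. *$S$ and $X_t$ have the same $b_1$ and the same $p_g$. The lattice $N$ is negative definite and consists of algebraic classes, and $K_S^2=L^2-r$.*
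2. *Suppose $\chi(\mathcal O_{X_t})\ge1$. If $\xi\in N$ is characteristic and $\xi^2\ge-r$, then $K_S+L+\xi\equiv2M$ for a divisor $M\geq 0$.*
3. *Suppose $\chi(\mathcal O_{X_t})\ge1$. Then $(K_S+L)\cdot\pi^*A\ge0$ for every nef line bundle $A$ on $X_0$.*

*Proof.* (1) The cohomology of $X_0$ satisfies Poincaré duality and $\pi$ has degree one. So $\pi^*$ is injective, and $b_1(S)\ge b_1(X_t)$.

The complement of $U=X_0\setminus\Sigma$ in $S$ is a curve, so $H_3(S)\to H_3^{BM}(U)$ is injective. This map factors through $H_3(X_0)$. Hence $b_3(S)\le b_3(X_t)$, and the first Betti numbers agree.

The lattice embedding and the formula $b^+=2p_g+1$ give $p_g(S)\ge p_g(X_t)$. On the other hand, $R^1f_*\omega_X$ is torsion-free [Ko86], so
$$p_g(S)\le h^0(\omega_{X_0})=p_g(X_t).$$
Thus the geometric genera agree and $N$ is negative definite.

The space $N_{\mathbb Q}=\ker\pi_*$ is a sub-Hodge structure. Being negative definite, it has type $(1,1)$. The formula $K^2=\mathrm{sign}+8\chi(\mathcal O)$, applied to $S$ and $X_t$, gives $K_S^2=L^2-r$.

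(2) Both $K_S$ and $L+\xi$ are characteristic in $\Lambda\oplus N$, and both are algebraic. So $K_S+L+\xi\equiv2M$ for a line bundle $M$. Riemann–Roch gives
$$\chi(M)=\chi(\mathcal O_S)+\frac{(L+\xi)^2-K_S^2}{8}=\chi(\mathcal O_{X_t})+\frac{\xi^2+r}{8}\ge1.$$
Also $2(K_S-M)\cdot H=-D\cdot H<0$, so $h^2(M)=0$. Therefore $h^0(M)>0$.

(3) By Elkies [El], a positive definite unimodular lattice of rank $r$ has a characteristic vector of norm at most $r$. So (2) applies to some $\xi$. Intersect with $\pi^*A\in\Lambda$. ∎

## 5. Fibers of general type

**Proposition 5.1.** *In the setting of Section 4, $K_X$ cannot be both $f$-nef and $f$-big.*

Shrink $C$ so that $X_0$ is the only singular fiber and is cut out by a function, again denoted $f$. Let $J\subset\mathcal O_X$ be its Jacobian ideal, and let $\mathcal J(\cdot)$ denote multiplier ideals. We first convert the topological hypothesis into two coherent vanishing statements.

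**Lemma 5.2.** *For all $i$:*

1. $H^i(\omega_X\otimes\mathcal O_X/J)=0$;
2. $H^i\big(\omega_X\otimes\mathcal J((\alpha-\varepsilon)X_0)/\mathcal J(\alpha X_0)\big)=0$ *for $0<\alpha<1$ and $0<\varepsilon\ll1$.*

*Proof.* (1) This is a form of the Barannikov–Kontsevich theorem. Consider the Koszul complex $\Omega_X^\bullet$ of the tautological one-form on $X\times_CT^*C$. By Saito's strictness theorem [Sa88, Thm. 5.3.1] and Laumon's formula (see [PS]), its higher direct images on $T^*C$ are the associated graded modules of the filtered $\mathcal D$-modules $\mathcal H^if_+\mathcal O_X$.

The $R^if_*\mathbb C$ are local systems, so these graded modules are supported on the zero section. Restricting to the section $dt$ gives
$$Rf_*(\Omega_X^\bullet,df\wedge)=0.$$
The cohomology sheaves of $(\Omega_X^\bullet,df\wedge)$ are coherent and supported on the curve $\Sigma$. So the hypercohomology spectral sequence degenerates, and each of these sheaves is acyclic. The top one is $\omega_X\otimes\mathcal O_X/J$.

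(2) By [BS, Thm. 0.1], the sheaf in question is the lowest Hodge piece of the summand of the nearby cycle module with eigenvalue $e^{-2\pi i\alpha}$. By strictness of projective direct images [Sa90, Thm. 2.14], its cohomology injects into the corresponding generalized eigenspace of monodromy on $H^*(X_t,\mathbb C)$. This eigenspace is zero, because the monodromy is trivial. ∎

Assume now, for a contradiction, that $K_X$ is $f$-nef and $f$-big. Let $c\le1$ be the log canonical threshold of $(X,X_0)$.

Any union of log canonical centers of $(X,cX_0)$ is seminormal [Fu1, Thm. 9.1]. A seminormal curve in a smooth threefold is analytically a union of one, two or three coordinate axes. We call the last two cases *nodes* and *triple points*.

### 5.1. The case $c<1$

Here $\mathcal J(cX_0)$ is the ideal $I$ of the reduced non-klt locus $Z\subset\Sigma$, which is nonempty. By Lemma 5.2(2), $\omega_X|_Z$ is acyclic. So $Z$ has no isolated points, and
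$$d:=K_X\cdot Z=-\chi(\mathcal O_Z),\qquad d\geq 0.\tag{5.1}$$

It suffices to prove $d=0$. Indeed, $mK_X$ is $f$-free for all $m\gg0$ by the base point free theorem. If $d=0$, then $mK_X$ and $(m+1)K_X$ are both trivial on $Z$. Thus $\omega_X|_Z\cong\mathcal O_Z$, which is not acyclic.

**Suppose $c\le1/2$.** A reduced plane curve singularity of multiplicity two has threshold greater than $1/2$. So $X_0$ has multiplicity at least three along $Z$. Hence $J\subset I^{(2)}$, where $I^{(2)}$ is the ideal of functions vanishing to order at least two along $Z$. By Lemma 5.2(1), $H^1(\omega_X\otimes\mathcal O_X/I^{(2)})=0$.

Let $Z$ have $n_2$ nodes and $n_3$ triple points, and let $Z^\nu$ be its normalization. Then
$$\chi(\mathcal O_{Z^\nu})=\chi(\mathcal O_Z)+n_2+2n_3.$$
The map $\Omega_Z\to\Omega_{Z^\nu}$ is surjective. Its kernel is spanned locally by the forms $x_i\,dx_j$ with $i<j$, so it has length $n_2+3n_3$. Therefore
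$$\chi(\omega_X\otimes\Omega_Z)=d-\chi(\mathcal O_Z)+n_3,\qquad \chi(\omega_X\otimes\Omega_X|_Z)=4d+3\chi(\mathcal O_Z).$$
Now use (5.1) and the exact sequence $0\to I/I^{(2)}\to\Omega_X|_Z\to\Omega_Z\to0$. We get
$$0\le\chi(\omega_X\otimes\mathcal O_X/I^{(2)})=3d+4\chi(\mathcal O_Z)-n_3=-d-n_3.$$
Hence $d=0$.

**Suppose $1/2<c<1$.** Take a $\mathbb Q$-factorial dlt modification $\mu:Y\to X$ [Ko13, §1.4], so that
$$K_Y+\sum E_j+cX_0'=\mu^*(K_X+cX_0).$$
Here $X'_0$ is the strict transform. Since $X$ is smooth, $\mu^{-1}(Z)=\bigcup E_j$.

Adjunction gives dlt pairs $(E_j,\Theta_j)$ with $K_{E_j}+\Theta_j\sim_{\mathbb Q}\mu^*K_X|_{E_j}$. The coefficient of $\Theta_j$ is $1$ exactly along the *double curves*, that is, the components of $E_j\cap E_k$. The other coefficients have the form $1-\frac1m+\frac{kc}{m}$ with integers $m\ge1$, $k\ge0$. So all nonzero coefficients are at least $1/2$, and those along $X'_0$ lie in $(1/2,1)$.

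*Step 1: the divisor over a component of $Z$.* Let $z$ be a general point of an irreducible component $Z_i$. Choose a component $\ell$ of $\mu^{-1}(z)$ that meets $X'_0$. It lies on some $E_j$, and $\deg(K_\ell+\Theta_j|_\ell)=0$.

Thus $\ell\cong\mathbb P^1$ and the coefficients of $\Theta_j|_\ell$ sum to $2$. They are all at least $1/2$, and one lies in $(1/2,1)$. It follows that there are exactly three of them, and all are less than $1$.

So $\ell$ meets no other $E_k$, and connectedness gives $\ell=\mu^{-1}(z)$. Hence exactly one divisor, which we call $E_i$, dominates $Z_i$. The map $h_i:E_i\to Z_i^\nu$ has connected fibers, and every double curve is contracted by $\mu$.

*Step 2: each fiber of $h_i$ contains at most one double curve, and no point lying on three of the $E_j$.* Make a finite, totally ramified base change of a small disc in $Z_i^\nu$, so that the three horizontal boundary points become sections. The crepant pullback of $(E_i,\Theta_i)$ is then crepant birational to
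$$\Big(\mathbb P^1\times\Delta',\ \sum_{k=1}^3b_k\,(\{s_k\}\times\Delta')+b\,(\mathbb P^1\times\{0\})\Big),\qquad b_k<1,\quad b\le1.$$
This pair has at most one divisorial valuation of log discrepancy zero. Having log discrepancy zero is preserved by finite crepant pullback. So $(E_i,\Theta_i)$ has at most one such valuation over the disc, which proves the claim.

*Step 3: $Z$ is nodal.* Fix $P\in Z$. We use two results from [Ko13].

- The strata of $\sum E_j$ that are minimal among those meeting $\mu^{-1}(P)$ all have the same dimension (Theorem 4.40).
- For a projective dlt pair with $K+\Theta\sim_{\mathbb Q}0$, the divisor $\lfloor\Theta\rfloor$ has at most two connected components (Proposition 4.37).

By the first result and Step 2, no point of $\mu^{-1}(P)$ lies on three of the $E_j$. The double curves over $P$ are therefore disjoint. By the second result, each $E_j$ contracted to $P$ contains at most two of them.

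Form a graph whose edges are the double curves over $P$. Its vertices are the $E_j$ contracted to $P$, together with the fibers $h_i^{-1}(P')$ for the points $P'\in Z^\nu$ above $P$. The graph is connected, because $\mu^{-1}(P)$ is. All vertices have valence at most two, and those of the second kind have valence at most one.

So $Z$ has at most two branches at $P$. If it has two, each of the two fibers $h_i^{-1}(P')$ contains a double curve.

*Step 4: subadjunction.* The canonical bundle formula [Ka] for $h_i$ gives
$$K_X|_{Z_i^\nu}\sim_{\mathbb Q}K_{Z_i^\nu}+B_i+M_i,\qquad B_i\ge0,\quad\deg M_i\ge0.$$
The coefficient of $B_i$ at a point is one minus the log canonical threshold of its fiber. By Step 3, it equals $1$ at each preimage of a node of $Z$. Summing degrees gives $d\ge-2\chi(\mathcal O_Z)=2d$. Hence $d=0$.

### 5.2. The case $c=1$

*Step 1: $X_0$ has normal crossings.* Along the general point of each component of $\Sigma$, the fiber $X_0$ is transversally a node. So $\mathcal O_X/J$ is generically reduced. It has no embedded points by Lemma 5.2(1), so $J=I_\Sigma$. Moreover, $\Sigma$ is a union of log canonical centers, hence seminormal.

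At a point where $\Sigma$ has $k$ branches, the Hessian of $f$ therefore has rank $3-k$.

- If $k=1$, the splitting lemma gives $f=xy$.
- If $k=2$, then $f=x^2+h(y,z)$ and $(h_y,h_z)=(w)$, with $w$ reduced of order two. Then $w^2\mid h$, so $h_y$ and $h_z$ have order at least three. This is impossible.
- If $k=3$, then $J=(xy,yz,zx)$ and $f=a\,xyz+h$, with $a\in\mathbb C$ and $h\in J^2$. Since $J$ contains quadrics, $a\ne0$. By Nakayama's lemma, $a\,xyz+sh$ has Jacobian ideal $J$ for every $s\in\mathbb C$. As $h\in J\cdot J$, Moser's path method gives coordinates in which $f=xyz$.

*Step 2: numerical invariants.* Now $S$ is the normalization, so $H$ is ample, and $D=\pi^{-1}(\Sigma)$. Let $n$ be the number of triple points. The curve $D$ has $3n$ nodes, and $D^\nu\to\Sigma^\nu$ is an étale double cover.

From $e(\Sigma)=0$ we get $e(\Sigma^\nu)=2n$, $e(D^\nu)=4n$ and $e(D)=n$. Using Lemma 4.2(1),
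$$r=e(S)-e(X_0)=n,\qquad L\cdot D=\deg\omega_D=2n,\qquad D^2=3n.\tag{5.2}$$
The last equality comes from $(L-D)^2=L^2-r$.

If $n=0$, the Hodge index theorem gives $D\equiv0$, since $L^2>0$. This is absurd, so $n\ge1$.

*Step 3: $N\cong\langle-1\rangle^n$.* By Poincaré duality on $X_0$, the map $\pi_*:H_2(S,\mathbb Z)\to H_2(X_0,\mathbb Z)$ is split surjective. So $N$ is its kernel modulo torsion. The Mayer–Vietoris sequence
$$H_2(D)\to H_2(S)\oplus H_2(\Sigma)\to H_2(X_0)$$
shows that each class in $N$ is represented by a divisor $v$ supported on $D$ with $\pi_*v=0$ as a cycle. Thus $v=\sum a_i(P_i-Q_i)$, where $P_i,Q_i$ are the two components over a component $\Sigma_i$ on which the double cover splits.

Let $m_i$ be the number of points of $\Sigma_i^\nu$ above triple points. The triple point formula says that the normal bundles of the immersions $P_i^\nu\to S$ and $Q_i^\nu\to S$ have degrees adding up to $-m_i$.

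At a triple point, number the local sheets $1,2,3$. Let $a_{jk}=-a_{kj}$ be the coefficient in $v$ of the curve cut on sheet $j$ by sheet $k$. The normal bundle terms and the three nodes above this point contribute to $v^2$ the amount
$$-(a_{12}^2+a_{23}^2+a_{31}^2)+2(a_{12}a_{13}+a_{21}a_{23}+a_{31}a_{32})=-(a_{12}+a_{23}+a_{31})^2.$$
So $v^2=-|\partial v|^2$ for a linear map $\partial$ with values in $\mathbb Z^n$. This embeds $N$ isometrically in $\langle-1\rangle^n$. Since $N$ is unimodular of rank $n$, the embedding is an isomorphism.

*Step 4: the contradiction.* Write $D=D'+D''$ with $D'\in\Lambda$ and $D''\in N$. Since $K_S=L-D$ is characteristic, $D''$ is characteristic in $N$. By Step 3, $D''^2\le-n$, and hence $D'^2\ge4n$.

A surface of general type has $\chi(\mathcal O)\ge1$. Lemma 4.2(3) with $A=K_X$ gives $(2L-D)\cdot L\ge0$, that is, $L^2\ge n$. By the Hodge index theorem,
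$$4n^2\le L^2\,D'^2\le(L\cdot D')^2=4n^2.$$
Equality forces $D'=2L$, so $K_S+L\equiv-D''$.

Apply Lemma 4.2(2) to any $\xi=(\pm1,\dots,\pm1)\in N$. The class $\xi-D''$ is represented by a divisor $2M\ge0$, and it has degree zero against the ample class $H$. So $\xi=D''$. This cannot hold for all $2^n\ge2$ choices of $\xi$. Proposition 5.1 is proved. ∎

## 6. Proof of Theorem B

### 6.1. Reduction to a genus one fibration

Suppose $K_X$ is not $f$-nef, and contract an extremal ray over $C$. All fibers of $f$ are irreducible. So either the contraction is $f$ itself, or all its fibers have dimension at most one. In the latter case it is a conic bundle over a smooth surface, or the blow-up of a smooth curve in a smooth threefold ([Mo]; [AW, Thm. 4.1]).

*The contraction is $f$.* Then $-K_X$ is $f$-ample and $\chi(\mathcal O_{X_t})=1$. We get $(K_S+L)\cdot H=(2L-D)\cdot H<0$, contradicting Lemma 4.2(3).

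*The contraction is a conic bundle $X\to B$.* If the general conic over $B_0$ is smooth, then $\Sigma$ lies in finitely many conics. This contradicts Lemma 4.1.

Otherwise the general conic over $B_0$ is a pair of lines. They are homologous in $X_0$, because $X_0$ is irreducible. So the class of a conic is divisible by $2$ in $H_2(X_t,\mathbb Z)$. This is impossible, since $X_t\to B_t$ has a section.

*The contraction is the blow-up of a curve $\Gamma$ in $f_1:X_1\to C$.* The curve is horizontal, since the fibers of $f$ are irreducible. We have
$$R^if_*\mathbb Z=R^if_{1*}\mathbb Z\oplus R^{i-2}(f_1|_\Gamma)_*\mathbb Z.$$
Both summands are locally constant. So $f_1$ is a $\mathbb Z$-homology fiber bundle and $\Gamma\to C$ is étale. The blow-up changes neither a neighborhood of the critical locus nor the fundamental groups of $X_t$ and $X_\Delta$.

After finitely many steps we reach $X'$, which we now rename $X$. Thus $K_X$ is $f$-nef. By Proposition 5.1, $\kappa(X_t)\in\{0,1\}$.

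If $\kappa(X_t)=0$, then $L\equiv0$ and $K_S\cdot H<0$. Lemma 4.2 gives $p_g(X_t)=0$ and $\chi(\mathcal O_{X_t})\le0$. So $X_t$ is bielliptic.

In this case the unique elliptic fibration $X_t\to\mathbb P^1$ descends to the generic fiber of $f$. Let $\Phi\subset X$ be the closure of the pullback of an effective ample divisor from its base. We claim that $K_X+\varepsilon\Phi$ is $f$-nef for small $\varepsilon>0$.

If not, the cone theorem gives a rational curve $\Gamma$ in a fiber with $\Phi\cdot\Gamma<0$. Its class in $H_2(X_t,\mathbb Q)\cong\mathbb Q^2$ is annihilated by $H^1\cup H^1$. So it is a multiple of the Albanese fiber class, and the multiple is positive by projectivity. Then $\Phi\cdot\Gamma>0$, a contradiction.

Kawamata's theorem [Fu2, Thm. 1.1] says that a relatively nef klt log canonical divisor is relatively semiample if it is abundant on the generic fiber. Apply it to $K_X+\varepsilon\Phi$ when $\kappa=0$, and to $K_X$ when $\kappa=1$. We obtain a genus one fibration
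$$g:X\to B$$
over $C$, with $B$ a normal surface and $K_X$ numerically trivial on the fibers of $g$.

The fibers of $f$ are integral, so $g$ is equidimensional and the fibers of $B\to C$ are integral. Cutting $X$ by hyperplanes shows that $B$ is locally a finite image of a smooth surface. So $B$ is a rational homology manifold. By the decomposition theorem, $\mathbb Q_B$ is a summand of $Rg_*\mathbb Q_X$.

Consequently $b_1(B_s)=2p_a(B_s)$ for every $s\in C$. An integral curve with this property is smooth. Thus $B\to C$ is smooth and $g$ is flat. This proves (1).

The sheaf $\lambda=g_*\omega_{X/B}$ is reflexive of rank one, hence invertible. Also $R^1g_*\omega_X=\omega_B$ by [Ko86, Prop. 7.6]. Relative duality gives
$$R^1g_*\mathcal O_X=\lambda^{-1}.\tag{6.1}$$
In particular, every fiber of $g$ has $h^1(\mathcal O)=1$.

### 6.2. No component of $\Sigma$ dominates $B_0$

Suppose one does. Then the general fiber of $X_0\to B_0$ is a reduced singular fiber in Kodaira's list, so its components are rational. In the Stein factorization $S\to B'\to B_0$, the first map is therefore a ruling.

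By Lemma 4.2, $p_g(X_t)=0$ and $b_1(X_t)=b_1(B')$. Since $\chi(\mathcal O_{X_t})\ge0$, the genus of $B'$ is at most one. There are three cases.

*$B'$ is rational.* Then $\chi(\mathcal O_{X_t})=1$. Let $A$ be the pullback to $X_0$ of an ample divisor on $B_0$. Then $L\cdot\pi^*A=0$ and $K_S\cdot\pi^*A<0$. This contradicts Lemma 4.2(3).

*$B'$ is elliptic and $B_0$ is rational.* The Albanese map of $X_t$ does not contract the general fiber $F$ of $g$. So some product of two classes in $H^1$ is nonzero on $[F]$. But $F$ is homologous in $X_\Delta$ to a sum of rational curves, a contradiction.

*$B'$ and $B_0$ are elliptic.* Then $B'\to B_0$ is étale. We have $\kappa(X_t)=1$, since the base is rational in the bielliptic case. As $\chi(\mathcal O_{X_t})=0$, Kodaira's formula shows that $X_t\to B_t$ has a multiple fiber $mF_1$.

Monodromy around $0$ cannot move $F_1$ to a different multiple fiber $F_2$. If it did, $F_1$ and $F_2$ would be integrally homologous. Then $\mathcal O(F_1-F_2)$ would lie in $\operatorname{Pic}^0(X_t)=g^*\operatorname{Pic}^0(B_t)$. This is impossible, because $\mathcal O_{F_1}(F_1)$ has order $m$.

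So there is a section $\Gamma$ of $B_\Delta\to\Delta$ such that $g^*\Gamma$ is $m$ times a Cartier divisor. Pull this back to $S$. Since $B'\to B_0$ is étale, the ruling $S\to B'$ has a multiple fiber. But a ruling has a section, a contradiction.

### 6.3. The local structure

By §6.2, each connected component $Z$ of $\Sigma$ lies in a fiber $g^{-1}(b)$. By (6.1) and Lemma 4.1, $Z$ is a smooth elliptic curve. The bound $h^1(\mathcal O)\le1$ also shows that the remaining components of the fiber are rational and create no loops. So the fiber is homotopy equivalent to a wedge of $Z$ and two-spheres.

Let $U$ be a small ball around $b$, and put $W=g^{-1}(U)$. Then $\pi_1(W)=\pi_1(Z)=\mathbb Z^2$. Let $m$ be the multiplicity of $Z$ in the fiber. The retraction $W\to Z$ has degree $m$ on a general fiber $F$. Hence $G=\pi_1(W)/\pi_1(F)$ has order $m$.

Let $\mathcal E\to W$ be the corresponding étale $G$-cover, with Stein factorization $\mathcal E\to\tilde U\to U$. Then $\tilde U\to U$ is a normal $G$-cover with a single point above $b$. The preimage $\tilde Z$ of $Z$ is an elliptic curve.

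A small two-dimensional slice, transversal to $Z$ at a general point, has degree $m$ over $U$. A lift of it to $\mathcal E$ has degree one over $\tilde U$, so it maps isomorphically to the germ $\tilde U$. Therefore $\tilde U$ is smooth. Moreover, the central fiber $\mathcal E_0$ is a local complete intersection, generically reduced along $\tilde Z$.

Consider the natural map
$$\omega_{\tilde Z}=\mathcal Hom(\mathcal O_{\tilde Z},\omega_{\mathcal E_0})\longrightarrow\omega_{\mathcal E_0}|_{\tilde Z}.$$
It is generically an isomorphism. Both line bundles have degree zero, since $K_X\cdot Z=0$. So it is an isomorphism.

This means that the annihilator of the ideal of $\tilde Z$ in $\mathcal O_{\mathcal E_0}$ contains a unit at every point of $\tilde Z$. Hence $\mathcal E_0=\tilde Z$ near $\tilde Z$, and everywhere by connectedness. After shrinking, $\mathcal E\to\tilde U$ is smooth.

The group $G$ is abelian and $\tilde U/G=U$ is smooth. By the Chevalley–Shephard–Todd theorem, $G=\mu_p\times\mu_q$ acts diagonally in suitable coordinates $x,y$. The functions $u=x^p$ and $v=y^q$ are coordinates on $U$.

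Since $B\to C$ is smooth, we may assume $\partial t/\partial u\ne0$ at $b$. The function $t$ has an isolated critical point on $\tilde U$. So $p\ge2$, and $t(0,v)$ has a finite order $k\ge1$ with $qk\ge2$. Rescaling $x,y$ by invariant units gives
$$t=x^p+y^{qk}.$$
By Lemma 2.1,
$$0=(A_p\otimes A_{qk})_G=\mathbb Z/p\otimes\frac{\mathbb Z[T]}{\big(T^k-1,\ q(1+T+\dots+T^{k-1})\big)}.$$
The second factor has rank $k-1$, so $k=1$. It then equals $\mathbb Z/q$, so $p$ and $q$ are coprime. This proves (2).

The model shows that $X_t\to B_t$ has multiple fibers of multiplicities $p$ and $q$, over $u=0$ and $v=0$. They collide when $t=0$.

### 6.4. The homotopy condition

Since the fibers are reduced, $\pi_1(X_t)\to\pi_1(X_\Delta)$ is surjective. If $X_t$ is simply connected, Whitehead's theorem shows that $f$ is a homotopy fiber bundle.

Conversely, suppose that $\pi_1(X_t)\to\pi_1(X_\Delta)$ is an isomorphism. Since $\pi_1(W)$ is abelian, so is the image of $\pi_1(W\cap X_t)$ in $\pi_1(X_t)$. Hence the local generators $\gamma_p,\gamma_q$ at the two colliding points commute in the orbifold fundamental group of $B_t$.

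Suppose this orbifold is not a sphere with exactly two cone points. Then it is uniformized by the sphere, the Euclidean plane or the hyperbolic plane. The element $\gamma_p$ is a rotation about a point whose stabilizer has order $p$. The element $\gamma_p\gamma_q$ has order $pq$, so it is also a rotation. It has $\gamma_p$ as a power, so it fixes the same point. This is a contradiction.

Thus $B_t=\mathbb P^1$ and there are exactly two multiple fibers. Nefness of $K_{X_t}$ and Kodaira's formula give $\chi(\mathcal O_{X_t})\ge\frac1p+\frac1q>0$. Therefore $\pi_1(X_t)=\mathbb Z/\gcd(p,q)=1$. This proves (3). ∎

## 7. Compact threefolds: proof of Theorem C(1)

Suppose $f$ is not smooth, and replace $X$ by the model $X'$ of Theorem B. Then $B\to C$ is a $\mathbb P^1$-bundle over a projective curve, and $g$ is the relative Iitaka fibration. Since $p\ne q$, the multiple fibers lie over two distinct sections $\Gamma_p,\Gamma_q$. These sections meet, by §6.3. The line bundle $\lambda$ has degree $\chi(\mathcal O_{X_t})>0$ on $B_t$.

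We claim that $\lambda\cdot\Gamma_p=0$. Write $g^*\Gamma_p=pE$. By (6.1) and Riemann–Roch on $B$, every line bundle $M$ on $B$ satisfies
$$\chi(X,g^*M)=\chi(\mathcal O_X)+\lambda\cdot M.$$
Hence
$$\chi(X,\mathcal O_X(jE))=\chi(\mathcal O_X)+\tfrac jp\,\lambda\cdot\Gamma_p\tag{7.1}$$
whenever $p\mid j$. Both sides are polynomials in $j$, so this holds for all $j$.

On a general fiber of $E\to\Gamma_p$, the bundle $\mathcal O(E)$ is nontrivial and torsion, hence acyclic. So for $i=0,1$ the map
$$R^ig_*\mathcal O_X\to R^ig_*\mathcal O_X(E)$$
is an isomorphism outside a finite set. Its source is invertible. Its target is torsion-free by Kollár's theorem [Ko95, 10.15], because $E-K_X$ is $\mathbb Q$-linearly trivial over $B$. The map is therefore an isomorphism. Thus $\chi(\mathcal O_X(E))=\chi(\mathcal O_X)$, and (7.1) proves the claim.

Likewise $\lambda\cdot\Gamma_q=0$. Two sections differ numerically by a multiple of a fiber, so $\Gamma_p\equiv\Gamma_q$. Hence $\Gamma_p^2=\Gamma_p\cdot\Gamma_q>0$.

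By Kodaira's theory, applied in codimension one on $B$, the discriminant of the Jacobian fibration is an effective divisor $\Theta\equiv12\lambda$. Since $\Gamma_p$ is nef and $\Theta\cdot\Gamma_p=0$, the Hodge index theorem shows that every component of $\Theta$ has negative self-intersection. A $\mathbb P^1$-bundle contains at most one such curve, and that curve is a section.

So the Jacobian of a general $X_t\to\mathbb P^1$ has exactly one singular fiber. This is impossible: its local monodromy is nontrivial, whereas $\mathbb A^1$ is simply connected. ∎

## 8. A compact fourfold: proof of Theorem C(2)

We construct critical elliptic curves as in Lemma 2.1, and arrange that their fundamental groups die in the fiber.

### Two commuting groups

Let $\zeta=e^{2\pi i/3}$ and $F=\mathbb C/\mathbb Z[\zeta]$. Define automorphisms of $F$ by
$$\rho(a)=a+\tfrac1{1-\zeta},\qquad\iota(a)=-a,\qquad\sigma(a)=a+\tfrac12,\qquad\theta(a)=\zeta a.$$
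The groups $G_1=\langle\rho,\iota\rangle\cong\mathfrak S_3$ and $G_2=\langle\sigma,\theta\rangle\cong\mathfrak A_4$ commute. Indeed, $\theta$ fixes the point $1/(1-\zeta)$ and $\iota$ fixes the point $1/2$. Put $G=G_1\times G_2$.

### Branched covers

**Lemma 8.1.** *Let $T,C$ be smooth projective curves of genus at least two, and let $s_i:C\to T$ have disjoint graphs. Let $\Gamma$ be a finite group with trivial center, and let*
$$\psi:\pi_1(T\setminus\{s_i(t_0)\})\twoheadrightarrow\Gamma$$
*have local monodromies of orders $m_i$. After a finite étale base change of $C$, the associated cover extends to a $\Gamma$-cover of $T\times C$. It is étale off the graphs, and has local equation $w-s_i(t)=y^{m_i}$ along the $i$-th graph.*

*Proof.* Let $\Pi$ be the fundamental group of the complement of the graphs. It is an extension of $\pi_1(C)$ by the domain of $\psi$. The elements $\gamma\in\Pi$ for which $\psi\circ\operatorname{Ad}\gamma$ is $\Gamma$-conjugate to $\psi$ form a subgroup of finite index containing that domain.

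The conjugating element is unique because the center of $\Gamma$ is trivial. This extends $\psi$ to the subgroup. Take the corresponding cover and normalize. ∎

Take a ramified double cover of an elliptic curve and pull it back by a cyclic isogeny of degree $5$. The resulting curve $T$ has commuting automorphisms $\alpha$ and $\beta$ of orders $5$ and $2$. The only nontrivial element of $\langle\alpha,\beta\rangle$ with fixed points is $\beta$. Set
$$(s_1,\dots,s_6)=(1,\alpha,\alpha^2,\beta,\alpha^3,\alpha^4).$$
These graphs are pairwise disjoint, except that those of $s_1$ and $s_4$ meet transversally.

By Lemma 8.1, over a common finite étale cover $C\to T$ there are:

- a $G_1$-cover $R_1\to T\times C$, branched along $s_1,s_2,s_3$ with indices $3,2,2$;
- a $G_2$-cover $R_2\to T\times C$, branched along $s_4,s_5,s_6$ with indices $2,3,3$.

Here we use the standard triangle presentations of $\mathfrak S_3$ and $\mathfrak A_4$, and send the handle generators to $1$. Both $R_i\to C$ are smooth with connected fibers.

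Apply the lemma once more to the diagonal of $T\times T$ and the group $\mathfrak S_3$, using that a $3$-cycle is a commutator of two transpositions. We get a smooth connected surface $K$ and a finite flat map $K\to T\times T$. It is étale off the diagonal, and has local equation $z^3=w_1-w_2$ along it.

### The fourfold

Put
$$Q=K\times_{T\times T}(R_1\times_CR_2),$$
with $G$ acting trivially on $K$. The map $Q\to C$ is smooth off the preimage of the diagonal. It is also smooth wherever one of the two covers $R_i\to T\times C$ is étale.

At the remaining points, the two branch sections involved must be $s_1$ and $s_4$. In suitable coordinates $w_1=t+y^3$ and $w_2=-t+x^2$, so $Q$ is given by
$$2t=x^2-y^3+z^3.\tag{8.1}$$
Thus $Q$ is smooth, and $Q\to C$ has a nonempty finite set of critical points. The stabilizer of each is $\langle\sigma'\rangle\times\langle\rho\rangle\cong\mu_2\times\mu_3$, acting on $x$ and $y$. Here $\sigma'$ is a translation of order two, so this stabilizer acts freely on $F$.

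Let $\bar X=(Q\times F)/G$. The map $\bar X\to Q/G=K\times C$ has connected fibers, and hence so does $\bar X\to C$.

Every point of $Q\times F$ with nontrivial stabilizer lies in the smooth locus over $C$. Linearizing the stabilizer shows that, near its image, $\bar X\to C$ is étale locally the product of a quotient singularity with $C$.

Let $X\to\bar X$ be a projective resolution that is functorial for smooth morphisms [Ko07, Thm. 3.36]. It respects these products. So $f:X\to C$ is a fibration of a smooth projective fourfold. Its critical locus is a nonempty disjoint union of elliptic curves
$$Z=F/\langle\rho,\sigma'\rangle,$$
with transversal equation (8.1).

### The maps $\pi_1(Z)\to\pi_1(X_\Delta)$ are trivial

Resolving quotient singularities does not change the fundamental group [Ko93, Thm. 7.8]. So we may work in $\bar X_\Delta$.

Let $o\in Q_0$ be a critical point, lying over $(r_1,r_2)\in R_{1,0}\times R_{2,0}$. The preimage of $\{r_1\}\times R_{2,0}$ in $Q_0$ is fixed pointwise by $\rho$, and is finite and flat over $R_{2,0}$. The connected curve $R_{2,0}$ contains a fixed point of $\theta$. Hence there is a path of $\rho$-fixed points from $o$ to a point fixed by both $\rho$ and $\theta$.

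Along this path, the map $F/\langle\rho\rangle\to Z\subset\bar X_0$ is homotoped to a map that factors through $F/\langle\rho,\theta\rangle\cong\mathbb P^1$. So it is trivial on fundamental groups. Symmetrically, $F/\langle\sigma'\rangle\to\bar X_0$ is homotopic to a map through $F/\langle\sigma',\iota\rangle\cong\mathbb P^1$.

The corresponding subgroups of $\pi_1(Z)$ have indices $2$ and $3$, so they generate it. This proves the claim.

### Conclusion

Let $\mathcal N\subset X_\Delta$ be the union of the Milnor tubes of the critical curves, and put $\mathcal M=\mathcal N\cap X_t$. Each component of $\mathcal N$ has the form $(\mathbb B\times F)/\mu_6$, where $\mathbb B$ is a contractible invariant Milnor tube for (8.1). Outside $\mathcal N$, the map $f$ is a trivial bundle. Hence
$$X_\Delta\simeq X_t\cup_{\mathcal M}\mathcal N.$$

The Milnor fiber of (8.1) is simply connected. So $\mathcal M\to\mathcal N$ is an isomorphism on the fundamental group of each component. By van Kampen's theorem, $\pi_1(X_t)\cong\pi_1(X_\Delta)$.

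By Lemma 2.1 and (2.1), $H_*(\mathcal N,\mathcal M;\mathbb Z)=0$. By the claim above, the universal cover of $X_\Delta$ is a trivial cover over $\mathcal N$. Excision gives
$$H_*(\widetilde{X_\Delta},\widetilde{X_t};\mathbb Z)=0.$$
By Whitehead's theorem, $X_t\hookrightarrow X_\Delta$ is a homotopy equivalence. So $f$ is a homotopy fiber bundle that is not smooth. ∎
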